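\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\E{{\mathcal E}}
\def\sub{\subseteq}
\def\sm{\setminus}
\def\pol{\triangleright}
\DeclareMathOperator{\hull}{hull}

\title{Quotients and closed subgroups of reflexive Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the quotients and the closed subgroups of Pontryagin reflexive groups. A Hausdorff Abelian topological group $H$ is a quotient of a reflexive group if and only if the evaluation homomorphism $\alpha_H\colon H\to H^{\wedge\wedge}$ is continuous. If $H$ is locally quasi-convex, the kernel can be taken reflexive and pseudocompact. Hence a precompact group is a quotient, or a continuous homomorphic image, of a reflexive precompact group exactly when its dual has no infinite compact subsets. This settles two problems of Bruguera and Tkachenko. We also characterize the closed subgroups of reflexive groups. Those of reflexive precompact groups are precisely the precompact groups $H$ for which $\alpha_H$ is onto. Finally, we show that every locally quasi-convex group is a character group.
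\end{abstract}

\noindent{\it Keywords: }{\small Reflexive; Precompact; Pseudocompact; Quotient group; Locally quasi-convex; Dually embedded; $g$-barrelled}

\section{Introduction}

In 1948 Kaplan proved that products of reflexive groups are reflexive and asked which Abelian topological groups satisfy Pontryagin duality \cite{Ka}. Banach spaces were added to the list by Smith \cite{Sm}. Unlike locally compact groups, however, reflexive groups need not pass their duality on to closed subgroups and quotients. Leptin found a non-reflexive closed subgroup in a product of discrete groups \cite{Le}, and the Hilbert space has non-trivial quotient groups without non-zero characters \cite{Ban}. Much of the later theory looks for classes of groups in which this cannot happen \cite{Aus,Ban,BHM}.

Two easy restrictions hold in general. If $H$ is a quotient of a reflexive group, then the evaluation homomorphism $\alpha_H$ is continuous. If $H$ is a dually closed and dually embedded subgroup of a reflexive group, then $H$ is locally quasi-convex and, as Noble observed in \cite{No}, $\alpha_H$ is onto. These properties are two halves of reflexivity: a group is reflexive precisely when it has both.

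The question of which groups actually occur as quotients became prominent with the discovery of non-compact reflexive precompact groups in \cite{ACDT} and \cite{GM}. By \cite{ACDT}, every pseudocompact Abelian group is a quotient of a reflexive pseudocompact group. Bruguera and Tkachenko represented every precompact Baire group satisfying their open refinement condition as a quotient of a reflexive precompact group \cite[Theorem~4.1]{BT}. They asked whether all precompact groups are quotients, or at least continuous homomorphic images, of reflexive precompact groups \cite[Problems~5.1 and~5.2]{BT}. A theorem of Ferrer, Hern\'andez, Sep\'ulveda and Trigos-Arrieta \cite{FHST} later made the open refinement condition unnecessary. All these results use reflexive groups without infinite compact subsets, and no infinite countable precompact group is a quotient of such a group (Remark~\ref{Rem:old}).

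Our purpose is to solve the problem for all Abelian topological groups. The main result, Theorem~\ref{Th:Main}, says that \textit{a group $H$ is a quotient of a reflexive group if and only if $\alpha_H$ is continuous}. If $H$ is precompact, then so is the reflexive group we construct. The converse of Noble's observation turns out to be true as well. No additional set-theoretic assumptions are needed.

The method is to prescribe compact subsets instead of excluding them. In Section~\ref{Sec:Con} we attach to a topological group $P$ and an arbitrary subgroup $S$ of $P$ a group $G(P,S)$. It has $P$ as a quotient and $S$ as a closed subgroup, and its compact subsets are finite unions of translates of compact subsets of $S$. Theorem~\ref{Th:Crit} gives conditions on the pair $(P,S)$ that make $G(P,S)$ reflexive. The construction develops ideas of Dikranjan and Tkachenko \cite[Theorem~5.5]{DT}. Graphs of discontinuous homomorphisms were used in a similar way in \cite[Section~4]{GTBH} to produce non-reflexive extensions.

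In Section~\ref{Sec:Pre} we lift the compact subsets of $H$ to a free Abelian group over a zero-dimensional space. This proves the main result for locally quasi-convex $H$, with a reflexive pseudocompact kernel. We deduce in Theorem~\ref{Th:Pre} that the quotients and the continuous homomorphic images of reflexive precompact groups form the same class, namely, the precompact groups whose duals have no infinite compact subsets. This class contains all precompact metrizable groups, but no infinite group with its maximal precompact topology.

Local quasi-convexity is removed in Section~\ref{Sec:Gen}. The key step embeds an arbitrary metrizable group in a quotient $B/N$ of a Banach space in such a way that the characters of $N$ extend to $B$ with control of norms. We also show there that the quotients of the duals of reflexive precompact groups are exactly the $g$-barrelled groups. In particular, every Polish Abelian group is such a quotient.

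Closed subgroups are characterized in Section~\ref{Sec:Sub}. In Section~\ref{Sec:Char} the same construction shows that the character groups are exactly the locally quasi-convex groups. Section~\ref{Sec:Prob} lists some remaining questions.

\subsection{Notation and terminology}

All groups are Abelian and are written additively, and topological groups are Hausdorff. A \textit{quotient} of $G$ is an image of $G$ under an open continuous homomorphism. The completion of $G$ is $\varrho G$. We put $\T=\R/\Z$ and denote by $\T_+$ the image of $[-1/4,1/4]$ in $\T$. Note that $\T_+$ contains no non-trivial subgroup. For a compact space $K$, the group $C(K,\T)$ carries the uniform topology. A continuous map is \textit{compact-covering} if every compact subset of its range is the image of a compact set.

A \textit{character} of $G$ is a continuous homomorphism $G\to\T$. The group of characters is denoted by $G^\wedge$ when it has the compact-open topology and by $G_p^\wedge$ when it has the pointwise topology. For $A\sub G$, let
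\[
A^\pol=\{\chi\in G^\wedge:\chi(A)\sub\T_+\},\qquad
A^\perp=\{\chi\in G^\wedge:\chi(A)\sub\{0\}\}.
\]
The homomorphism $\alpha_G\colon G\to G^{\wedge\wedge}$ is given by $\alpha_G(x)(\chi)=\chi(x)$. The group $G$ is \textit{reflexive} if $\alpha_G$ is a topological isomorphism and \textit{semi-reflexive} if $\alpha_G$ is onto. It is \textit{locally quasi-convex} if its topology is that of uniform convergence on the equicontinuous subsets of $G^\wedge$. It is \textit{$g$-barrelled} if all compact subsets of $G_p^\wedge$ are equicontinuous \cite{CMT}. A subgroup $H$ of $G$ is \textit{dually closed} if it is an intersection of kernels of characters of $G$, and \textit{dually embedded} if its characters extend to characters of $G$.

We use the following known facts. For (F1)--(F3), see \cite{Aus,Ban}.

\begin{itemize}
\item[(F1)] For any group topology, Hausdorff or not, a homomorphism to $\T$ is continuous iff it maps some neighborhood of zero into $\T_+$. A subset of $G^\wedge$ is equicontinuous iff it lies in $U^\pol$ for a neighborhood $U$ of zero, and each such $U^\pol$ is compact in $G^\wedge$. The sets $K^\pol$, with $K\sub G$ compact, form a neighborhood base at zero in $G^\wedge$.

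\item[(F2)] The map $\alpha_G$ is continuous iff all compact subsets of $G^\wedge$ are equicontinuous. This holds if $G$ is a $k$-space. If $G$ is precompact, the equicontinuous subsets of $G^\wedge$ are exactly the finite ones.

\item[(F3)] Character groups, precompact groups and locally convex spaces are locally quasi-convex, and this property is preserved by subgroups and products. A group $G$ is reflexive iff it is locally quasi-convex and semi-reflexive and $\alpha_G$ is continuous.

\item[(F4)] If the topology of $G$ is the coarsest one that makes a given group of homomorphisms $G\to\T$ continuous, then $G$ has no other characters \cite{CR1}.

\item[(F5)] A $G_\delta$-dense subgroup of a compact group is pseudocompact \cite{CR2}. If $G$ is pseudocompact, all compact subsets of $G_p^\wedge$ are finite \cite[Proposition~4.4]{HM}. In particular, an abstract group $D$ with its maximal precompact topology, denoted by $D^\#$, has no infinite compact subsets.

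\item[(F6)] Complete metrizable groups are $g$-barrelled \cite[Section~1]{CMT}.
\end{itemize}

\section{Reflexive groups with prescribed compact subsets}\label{Sec:Con}

We begin with a special case of the known productivity of $g$-barrelledness \cite{BDM}.

\begin{lemma}\label{Le:Prod}
Every product $P=\prod_{i\in I}P_i$ of complete metrizable groups is $g$-barrelled.
\end{lemma}

\begin{proof}
Let $C\sub P_p^\wedge$ be compact, and let $F$ be the set of those $i$ for which some member of $C$ is non-zero on $P_i$. For every countable $J\sub I$, the restriction of $C$ to $P_J=\prod_{i\in J}P_i$ is equicontinuous by (F6), so $F\cap J$ is finite. Hence $F$ is finite. A character of $P$ depends on finitely many coordinates, so all members of $C$ factor through $P_F$, where they form an equicontinuous set.
\end{proof}

The next lemma is a variant of the construction in \cite[Theorem~5.5]{DT}. The argument for (b) is that of \cite[Proposition~2.1]{ACDT}. Until Section~\ref{Sec:Char} only the case $W=\T$ is needed.

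\begin{lemma}\label{Le:Aux}
Let $P$ be an abstract group and $W$ a topological group containing $\T$ as a topological subgroup. There are a power $\Omega=W^J$, a subgroup $Q$ of $\Omega$ and a surjective homomorphism $\psi\colon Q\to P$ such that
\begin{itemize}
\item[{\rm (a)}] $\ker\psi$ is $G_\delta$-dense in $\Omega$;
\item[{\rm (b)}] all compact subsets of $Q$ are finite.
\end{itemize}
\end{lemma}

\begin{proof}
We build an increasing chain of matrices $m\colon I_\beta\times J_\beta\to W$, for $\beta<\omega_1$. Start with $I_0=P$ and $J_0=\emptyset$, and take unions at limit stages. To pass from $\beta$ to $\beta+1$, first add, for every function $u\colon I_\beta\to\T$, a new column equal to $u$. This defines $J_{\beta+1}$. Then add, for every function $v\colon J_{\beta+1}\to W$, a new row equal to $v$. This defines $I_{\beta+1}$.

Let $m\colon I\times J\to W$ be the union of the chain. Let $q_i\in W^J$ be its $i$th row and $Q$ the group generated by the rows. A countable set $I'\sub I$ lies in some $I_\beta$. Hence, for every $u\colon I'\to\T$, there is $j\in J$ such that $q_i(j)=u(i)$ for all $i\in I'$. It follows that the rows form a free basis of $Q$. Since $\T$ is divisible, it also follows that every homomorphism from a countable subgroup of $Q$ to $\T$ is the restriction of a coordinate projection.

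Define $\psi(q_x)=x$ for $x\in I_0=P$ and $\psi(q_i)=0$ for $i\notin I_0$. Every $W$-valued function on a countable subset of $J$ is the restriction of some $q_i$ with $i\notin I_0$. This gives (a).

Let $D$ be a countable subgroup of $Q$. If $q\in Q\sm D$, some homomorphism $D+\Z q\to\T$, and hence some coordinate projection, vanishes on $D$ but not at $q$. So $D$ is closed in $Q$. Further, the identity map $D\to D^\#$ is continuous. By (F5), a compact subset of $Q$ therefore meets every countable subgroup in a finite set. This gives (b).
\end{proof}

Let $P$ be a topological group and $S$ any subgroup of $P$, not necessarily closed. Choose $\Omega$, $Q$ and $\psi$ with the properties listed in Lemma~\ref{Le:Aux} and put
\[
G(P,S)=\{(x,q)\in P\times Q:\ x-\psi(q)\in S\},
\]
with the topology inherited from $P\times\Omega$. Unless stated otherwise we take $W=\T$, so that $\Omega$ is compact. The following lemma holds for every $W$.

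\begin{lemma}\label{Le:Basic}
The group $G=G(P,S)$ has the following properties.
\begin{itemize}
\item[{\rm (a)}] For each $x\in P$, the set $\{q:(x,q)\in G\}$ is $G_\delta$-dense in $\Omega$. Hence $G$ is $G_\delta$-dense in $P\times\Omega$ and the projection $G\to P$ is open and onto.
\item[{\rm (b)}] Every character of $G$ has the form $(x,q)\mapsto\chi(x)+\eta(q)$ for a unique pair $(\chi,\eta)\in P^\wedge\times\Omega^\wedge$.
\item[{\rm (c)}] The kernel of the projection $G\to Q$ is $S\times\{0\}$. Every compact subset of $G$ lies in a set $F+(K\times\{0\})$, where $F\sub G$ is finite and $K\sub S$ is compact.
\end{itemize}
\end{lemma}

\begin{proof}
The set in (a) contains the coset $\psi^{-1}(x)$ of $\ker\psi$. In particular, $G\cap(U\times V)$ projects onto $U$ whenever $V\sub\Omega$ is open and non-empty. This proves (a), and (b) follows from the density of $G$.

The description of the kernel in (c) is clear. A compact set $L\sub G$ has finite projection to $Q$, so it meets only finitely many cosets of the closed subgroup $S\times\{0\}$. Its intersection with each of them is a translate of a compact subset of $S\times\{0\}$.
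\end{proof}

To deal with the finite set $F$ in (c), we need a simple fact on extension of characters.

\begin{lemma}\label{Le:Split}
Let $D$ be a topological group, $M$ a compact group, and $Y$ a subgroup of $D\times M$ that projects onto $D$. Then $Y$ is dually embedded in $D\times M$.
\end{lemma}

\begin{proof}
Characters extend to closures, so we can assume that $Y$ is closed. Given $\xi\in Y^\wedge$, choose $\eta\in M^\wedge$ that agrees with $\xi$ on the compact group $Y\cap(\{0\}\times M)$. There is a homomorphism $\chi\colon D\to\T$ such that $\xi(d,m)-\eta(m)=\chi(d)$ for all $(d,m)\in Y$. Since $M$ is compact, the projection $Y\to D$ is a closed surjection and hence a quotient map. Therefore $\chi$ is continuous.
\end{proof}

Denote by $\tau_S$ the topology on $P^\wedge$ of uniform convergence on the finite subsets of $P$ and on the compact subsets of $S$. All our reflexive groups will come from the next theorem.

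\begin{theorem}\label{Th:Crit}
Let $S$ be a subgroup of a locally quasi-convex group $P$. Suppose that
\begin{itemize}
\item[{\rm (i)}] every $\tau_S$-compact subset of $P^\wedge$ is equicontinuous;
\item[{\rm (ii)}] every homomorphism $P^\wedge\to\T$ that is continuous for uniform convergence on some compact subset of $S$ is the evaluation at a point of $S$.
\end{itemize}
Then the group $G=G(P,S)$ is reflexive.
\end{theorem}

\begin{proof}
As a subgroup of $P\times\Omega$, the group $G$ is locally quasi-convex. We write its characters as pairs $(\chi,\eta)$.

Let $C\sub G^\wedge$ be compact. The subgroup $N_0=\{0\}\times\ker\psi$ of $G$ is pseudocompact, so the members of $C$ have only finitely many restrictions to $N_0$, by (F5). Since $\ker\psi$ is dense in $\Omega$, the restriction of $(\chi,\eta)$ to $N_0$ determines $\eta$. Thus $C$ is a finite union of compact sets of the form $C_\eta\times\{\eta\}$.

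For fixed $\eta$, the map $(\chi,\eta)\mapsto\chi$ is continuous from the compact-open topology to $\tau_S$, because $G$ projects onto $P$ and contains $S\times\{0\}$. By (i), each $C_\eta$ is equicontinuous. Hence so is $C$, and $\alpha_G$ is continuous by (F2).

Now let $\xi\in G^{\wedge\wedge}$. By (F1) and Lemma~\ref{Le:Basic}(c), $\xi$ is continuous for uniform convergence on a single set $F+(K\times\{0\})$, with $F\sub G$ finite and $K\sub S$ compact. Consider the restriction homomorphisms
\[
u\colon G^\wedge\to C(K,\T),\quad u(\chi,\eta)=\chi|_K,
\qquad\text{and}\qquad v\colon G^\wedge\to\T^F .
\]
Then $\xi$ factors through a character of the image of $(u,v)$ in $u(G^\wedge)\times\T^F$. Lemma~\ref{Le:Split} gives characters $\xi_1$ of $u(G^\wedge)$ and $\xi_2$ of $\T^F$ such that $\xi=\xi_1\circ u+\xi_2\circ v$. The second summand is the evaluation at an integer combination of elements of $F$. By (ii), the first is the evaluation at a point of $S\times\{0\}$. Thus $\alpha_G$ is onto, and (F3) applies.
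\end{proof}

Notice that (i) holds for every $S$ if $P$ is $g$-barrelled, and that (ii) is trivial if $S=\{0\}$.

\section{Quotients of reflexive precompact groups}\label{Sec:Pre}

We first record the known necessary conditions mentioned in the introduction.

\begin{lemma}\label{Le:Nec}
{\rm (a)} Continuity of the evaluation homomorphism and $g$-barrelledness both pass to quotients.

{\rm (b)} A dually closed and dually embedded subgroup $H$ of a semi-reflexive group $G$ is semi-reflexive.
\end{lemma}

\begin{proof}
(a) Let $\pi\colon G\to H$ be a quotient homomorphism. The map $\chi\mapsto\chi\circ\pi$ is continuous for the compact-open topologies and for the pointwise topologies. Since $\pi$ is open, a set $C\sub H^\wedge$ is equicontinuous whenever $\{\chi\circ\pi:\chi\in C\}$ is. Both assertions follow.

(b) If $\xi\in H^{\wedge\wedge}$, then $\chi\mapsto\xi(\chi|_H)$ is a character of $G^\wedge$, hence the evaluation at some $g\in G$. It vanishes on $H^\perp$, so $g\in H$. Since $H$ is dually embedded, $\xi=\alpha_H(g)$.
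\end{proof}

Let $X$ be the topological sum of a family of compact spaces $X_i$, and let $A(X)$ be the abstract free Abelian group on $X$. Each $\varphi\in C(X,\T)$ extends to a homomorphism $\widetilde\varphi\colon A(X)\to\T$. We denote by $A^+(X)$ the group $A(X)$ with the coarsest topology making all $\widetilde\varphi$ continuous. It is precompact and the inclusion $X\to A^+(X)$ is continuous. By (F4), its characters can be identified with the elements of $C(X,\T)$.

The following lemma is essentially contained in the work of Pestov \cite{Pe} and of Galindo and Hern\'andez \cite{GH} on free Abelian topological groups. We give a direct proof.

\begin{lemma}\label{Le:Free}
Let $K$ be a compact subset of $A^+(X)$.
\begin{itemize}
\item[{\rm (a)}] There are a finite union $X'$ of the spaces $X_i$ and an integer $n$ such that every element $\sum n_xx$ of $K$ is supported in $X'$ and satisfies $\sum|n_x|\le n$.
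\item[{\rm (b)}] If all $X_i$ are zero-dimensional, then every homomorphism $\xi\colon C(X,\T)\to\T$ that is continuous for uniform convergence on $K$ is the evaluation at an element of $A(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We can regard $K$ as a pointwise compact set of characters of the group $C(X,\T)=\prod_iC(X_i,\T)$. By Lemma~\ref{Le:Prod}, it is equicontinuous. So there are a finite union $X'$ of the $X_i$ and $\varepsilon>0$ such that
\[
\sum n_xh(x)\in[-1/4,1/4]+\Z
\]
whenever $\sum n_xx\in K$ and $h\colon X\to\R$ is continuous with $|h|\le\varepsilon$ on $X'$. Applying this to $th$, for $0\le t\le1$, we get $|\sum n_xh(x)|\le1/4$. The values of $h$ on a finite set can be prescribed freely, subject to the bound on $X'$. Hence $n_x=0$ for $x\notin X'$, and $\sum|n_x|\le1/(4\varepsilon)$.

(b) By (a), $\xi$ is continuous for uniform convergence on $X'$, so it comes from a character $\xi'$ of $C(X',\T)$. Every character of a real Banach space is a bounded functional taken modulo $\Z$ \cite{Sm}. Hence there is a signed Radon measure $\mu$ on $X'$ such that
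\[
\xi'(h+\Z)=\int h\,d\mu+\Z\qquad\text{for all }h\in C(X',\R).
\]
Taking indicator functions, we see that $\mu$ is integer-valued on clopen sets. A disjoint family of clopen sets of non-zero measure therefore has at most $\|\mu\|$ members. Locally constant functions are dense in $C(X',\R)$, so every neighborhood of a point in the support of $\mu$ contains such a set. Thus the support is finite and $\mu=\sum n_x\delta_x$ with integers $n_x$.

Since $X'$ is compact and zero-dimensional, every continuous map $X'\to\T$ lifts to a continuous map $X'\to\R$. Hence $\xi$ is the evaluation at $\sum n_xx$.
\end{proof}

We can now treat locally quasi-convex groups.

\begin{theorem}\label{Th:Lqc}
Let $H$ be a locally quasi-convex group such that $\alpha_H$ is continuous. There are a compact group $M$ and a reflexive $G_\delta$-dense subgroup $G$ of $H\times M$ such that the projection $G\to H$ is open and onto, and its kernel is reflexive and pseudocompact. If $H$ is $g$-barrelled, then $G$ can be chosen without infinite compact subsets.
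\end{theorem}

\begin{proof}
For each non-empty compact set $L\sub H$, let $X_L$ be the Stone--\v Cech compactification of the set $L$ with the discrete topology. It is zero-dimensional and maps continuously onto $L$. Let $X$ be the topological sum of the spaces $X_L$ and put $A=A^+(X)$. The maps $X_L\to L$ extend to a homomorphism $f\colon A\to H$, which is continuous on $X$ but need not be continuous on $A$. Put
\[
P=H\times\varrho A,\qquad S=\{(f(a),a):a\in A\}.
\]
The group $P$ is locally quasi-convex, and its characters are the pairs $(\chi,\varphi)\in H^\wedge\times C(X,\T)$. We verify the two conditions of Theorem~\ref{Th:Crit}.

(i) Let $C\sub P^\wedge$ be $\tau_S$-compact. By (F5), its members have finitely many restrictions to the compact group $\{0\}\times\varrho A$. So $C$ is a finite union of $\tau_S$-compact sets $C_\varphi\times\{\varphi\}$. For each $L$, the set $\{(f(x),x):x\in X_L\}$ is a compact subset of $S$ that projects onto $L$. Hence, for fixed $\varphi$, the map $(\chi,\varphi)\mapsto\chi$ is continuous from $\tau_S$ to the compact-open topology of $H^\wedge$. Each $C_\varphi$ is therefore compact in $H^\wedge$, and it is equicontinuous because $\alpha_H$ is continuous. Thus $C$ is equicontinuous.

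(ii) Let $\xi\colon P^\wedge\to\T$ be a homomorphism that is continuous for uniform convergence on a compact set $K\sub S$. The homomorphism $\theta\mapsto\xi(0,\theta)$ on $C(X,\T)$ is continuous for uniform convergence on the projection of $K$ to $A$. By Lemma~\ref{Le:Free}(b), it is the evaluation at some $a\in A$. Given $(\chi,\varphi)\in P^\wedge$, put $\theta=\chi\circ f|_X+\varphi\in C(X,\T)$. The characters $(\chi,\varphi)$ and $(0,\theta)$ agree on $S$, and in particular on $K$. Therefore
\[
\xi(\chi,\varphi)=\xi(0,\theta)=\widetilde\theta(a)=\chi(f(a))+\widetilde\varphi(a).
\]
So $\xi$ is the evaluation at $(f(a),a)\in S$.

We conclude that $G=G(P,S)$ is reflexive, and we put $M=\varrho A\times\Omega$. If $H$ is $g$-barrelled, take instead $G=G(H,\{0\})$ and $M=\Omega$. This group is reflexive by Theorem~\ref{Th:Crit} and has no infinite compact subsets by Lemma~\ref{Le:Basic}(c).

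In both cases Lemma~\ref{Le:Basic}(a) shows that $G$ is $G_\delta$-dense in $H\times M$, that $G\to H$ is open and onto, and that the kernel $N$ is $G_\delta$-dense in $\{0\}\times M$. Hence $N$ is pseudocompact and dually embedded in $G$. It is dually closed since the characters of $H$ separate points. By Lemma~\ref{Le:Nec}(b), $N$ is semi-reflexive, while $\alpha_N$ is continuous by (F5) and (F2). So $N$ is reflexive.
\end{proof}

Here is the description of the class that Problems~5.1 and~5.2 of \cite{BT} ask about.

\begin{theorem}\label{Th:Pre}
For a precompact group $H$, the following are equivalent:
\begin{itemize}
\item[{\rm (a)}] $H\cong G/N$ for a reflexive precompact group $G$ and a closed, reflexive, pseudocompact subgroup $N$ of $G$;
\item[{\rm (b)}] $H$ is a continuous homomorphic image of a reflexive precompact group;
\item[{\rm (c)}] all compact subsets of $H^\wedge$ are finite.
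\end{itemize}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). A continuous surjective homomorphism $G\to H$ induces a continuous injection $H^\wedge\to G^\wedge$. If $G$ is reflexive and precompact, all compact subsets of $G^\wedge$ are finite by (F2). So (b) implies (c). Finally, (c) makes $\alpha_H$ continuous, and the group $G\sub H\times M$ given by Theorem~\ref{Th:Lqc} is precompact.
\end{proof}

\begin{coro}\label{Cor:Pre}
{\rm (a)} Every precompact group that is a $k$-space, and in particular every precompact metrizable group, is a quotient of a reflexive precompact group.

{\rm (b)} Every precompact Baire group is a quotient of a reflexive precompact Baire group.

{\rm (c)} If $D$ is infinite, then $D^\#$ is not a continuous homomorphic image of a reflexive precompact group.
\end{coro}

\begin{proof}
Item (a) follows from (F2) and Theorem~\ref{Th:Pre}. For (c), note that $D^\#$ has no infinite compact subsets, so its dual is the infinite compact group of all homomorphisms $D\to\T$.

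The essential point in (b) is due to Ferrer, Hern\'andez, Sep\'ulveda and Trigos-Arrieta \cite{FHST}: if $H$ is precompact and Baire, then all compact subsets of $H_p^\wedge$ are finite. So $H\cong G/N$ as in Theorem~\ref{Th:Pre}(a). By \cite[Lemma~3.5]{BT}, a precompact group is Baire if its quotient by a closed pseudocompact subgroup is Baire.
\end{proof}

\begin{remark}\label{Rem:old}
A reflexive group without infinite compact subsets is $g$-barrelled, since its dual has the pointwise topology. By Lemma~\ref{Le:Nec}(a) and Theorem~\ref{Th:Lqc}, a precompact group $H$ is a quotient of such a group iff all compact subsets of $H_p^\wedge$ are finite. This fails for every countably infinite precompact $H$, because $H_p^\wedge$ is then a non-discrete metrizable group. Thus the torsion subgroup of $\T$ and the integers with a $p$-adic topology are quotients of reflexive precompact groups, but only of ones that contain infinite compact sets.
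\end{remark}

\section{Quotients of arbitrary reflexive groups}\label{Sec:Gen}

It is well known that every topological Abelian group is a quotient of a locally quasi-convex one. The difficulty is to preserve the continuity of the evaluation homomorphism. We do so by arranging that equicontinuous sets of characters of the kernel extend to equicontinuous sets.

A \textit{norm} on a group $M$ is a symmetric subadditive function $p\colon M\to[0,\infty)$ that vanishes exactly at zero. The step functions in the next proof are suggested by the Hartman--Mycielski construction \cite{HMy} and by Au{\ss}enhofer's theorem that the integer-valued functions in $L^2[0,1]$ have the same dual as the whole space \cite{Aus}.

\begin{lemma}\label{Le:Step}
For every normed group $(M,p)$, there are a real Banach space $B$ and a closed subgroup $N$ of $B$ with the following properties.
\begin{itemize}
\item[{\rm (a)}] $M$ is isometrically isomorphic to a subgroup of $B/N$.
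\item[{\rm (b)}] If $\varepsilon>0$ and $\chi\in N^\wedge$ maps $\{b\in N:\|b\|\le\varepsilon\}$ into $\T_+$, then there is a linear functional $\lambda$ on $B$ such that $\|\lambda\|\le1/(4\varepsilon)$ and $\chi(b)=\lambda(b)+\Z$ for all $b\in N$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V$ be the real vector space with basis $\{e_x:x\in M\sm\{0\}\}$ and norm $\|\sum t_xe_x\|=\sum|t_x|p(x)$. Put $e_0=0$. On the subgroup of vectors with integer coefficients, define a homomorphism $s$ to $M$ by $s(e_x)=x$, and let $\Lambda=\ker s$. Since $p(s(v))\le\|v\|$, we have
\begin{equation}\label{eq:dist}
\|e_x-w\|\ge p(x)=\|e_x\|\qquad\text{for all }x\in M,\ w\in\Lambda.
\end{equation}
Let $B$ be the completion of the space of step functions $g\colon[0,1)\to V$ in the norm $\|g\|=\int_0^1\|g(t)\|\,dt$. Let $N_0$ be the group of $\Lambda$-valued step functions and $N$ its closure in $B$. We identify $V$ with the constant functions.

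As $e_x+e_y-e_{x+y}\in\Lambda\sub N$, the map $x\mapsto e_x+N$ is a homomorphism. Integrating \eqref{eq:dist}, we get $\|e_x-g\|\ge p(x)$ for every $g\in N_0$. So the distance from $e_x$ to $N$ equals $p(x)$, which proves (a).

Let $\chi$ be as in (b). For $g\in N_0$ and $0\le t\le1$, put $g_t=g\cdot1_{[0,t)}$. Then $t\mapsto g_t$ is a continuous path in $N_0$ from $0$ to $g$. Let $u_g\colon[0,1]\to\R$ be the continuous lift of $t\mapsto\chi(g_t)$ with $u_g(0)=0$, and put $\lambda(g)=u_g(1)$. By uniqueness of lifts, $\lambda$ is additive on $N_0$. Also $\chi(g)=\lambda(g)+\Z$.

Divide $[0,1)$ into at most $\|g\|/\varepsilon+1$ intervals such that $\int_a^b\|g(t)\|\,dt\le\varepsilon$ for each of these intervals $[a,b)$. For $a\le t\le b$, we have $\|g_t-g_a\|\le\varepsilon$, so
\[
u_g(t)-u_g(a)\in[-1/4,1/4]+\Z .
\]
By continuity, $|u_g(b)-u_g(a)|\le1/4$. Summing over the intervals gives $|\lambda(g)|\le(\|g\|/\varepsilon+1)/4$. Apply this to $ng$, divide by $n$ and let $n\to\infty$. We obtain
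\[
|\lambda(g)|\le\|g\|/(4\varepsilon)\qquad\text{for all }g\in N_0 .
\]
The formula $\lambda(g/n)=\lambda(g)/n$ extends $\lambda$ to the rational span of $N_0$, with the same bound. By continuity it extends to a real linear functional on the closure of that span, and by the Hahn--Banach theorem to all of $B$. The equality $\chi=\lambda+\Z$ passes from $N_0$ to $N$ by continuity.
\end{proof}

\begin{prop}\label{Prop:Cover}
Every topological group $H$ has the form $L/N$, where $L$ is a subgroup of a product of Banach spaces, $N$ is a product of complete metrizable groups, and
\begin{itemize}
\item[{\rm (a)}] if $\alpha_H$ is continuous, so is $\alpha_L$;
\item[{\rm (b)}] if $H$ is $g$-barrelled, so is $L$.
\end{itemize}
\end{prop}

\begin{proof}
The topology of $H$ is generated by its continuous invariant pseudometrics, so $H$ embeds in a product of normed groups $M_i$. Choose $B_i$ and $N_i$ for $M_i$ by Lemma~\ref{Le:Step}, and regard $H$ as a topological subgroup of $\prod_iB_i/N_i$. Let $L$ be the full preimage of $H$ in $\prod_iB_i$. The natural homomorphism $\pi\colon L\to H$ is continuous, open and onto, and its kernel is $N=\prod_iN_i$.

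We claim that $\pi$ is compact-covering. An open continuous map of a complete metric space onto a Hausdorff space is compact-covering \cite[IX, \S2, Proposition~18]{Bou}. So, given a compact set $K\sub H$, there are compact sets $K_i\sub B_i$ that map onto the projections of $K$ to $B_i/N_i$. The set $\pi^{-1}(K)$ is closed in $\prod_iB_i$. Hence $\pi^{-1}(K)\cap\prod_iK_i$ is compact, and it is mapped onto $K$.

It follows that the bijection
\[
\pi^\wedge\colon H^\wedge\to N^\perp\sub L^\wedge,\qquad\pi^\wedge(\theta)=\theta\circ\pi,
\]
is a homeomorphism for the compact-open topologies. It is clearly a homeomorphism for the pointwise topologies too.

Let $C$ be a compact subset of $L_p^\wedge$. By Lemma~\ref{Le:Prod}, its restriction to $N$ is equicontinuous. So there are a finite set $F$ of indices and $\varepsilon>0$ such that every $\chi\in C$ maps
\[
\{b\in N:\|b_i\|\le\varepsilon\text{ for all }i\in F\}
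\]
into $\T_+$. In particular, $\chi$ vanishes on $\prod_{i\notin F}N_i$. Put
\[
U=\Bigl\{b\in L:\sum_{i\in F}\|b_i\|\le\varepsilon\Bigr\},\qquad E=U^\pol .
\]
The set $E$ is equicontinuous and compact in $L^\wedge$.

Given $\chi\in C$, apply Lemma~\ref{Le:Step}(b) to its restrictions to the groups $N_i$, for $i\in F$. We get functionals $\lambda_i$ of norm at most $1/(4\varepsilon)$. The character $b\mapsto\sum_{i\in F}\lambda_i(b_i)+\Z$ of $L$ belongs to $E$ and agrees with $\chi$ on $N$. Therefore
\[
C\sub E+D,\qquad\text{where }D=(C-E)\cap N^\perp .
\]

The set $D$ is compact in $L_p^\wedge$, and it is compact in $L^\wedge$ if $C$ is. Thus $(\pi^\wedge)^{-1}(D)$ is equicontinuous in either of two cases: when $H$ is $g$-barrelled, and when $\alpha_H$ is continuous and $C$ is compact in $L^\wedge$. In both cases $D$ is equicontinuous, and hence so is $C\sub E+D$. This proves (a) and (b).
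\end{proof}

We arrive at the main result.

\begin{theorem}\label{Th:Main}
A topological Abelian group $H$ is a quotient of a reflexive group if and only if $\alpha_H$ is continuous.
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{Le:Nec}(a). If $\alpha_H$ is continuous, Proposition~\ref{Prop:Cover} represents $H$ as a quotient of a locally quasi-convex group $L$ with $\alpha_L$ continuous. By Theorem~\ref{Th:Lqc}, $L$ is a quotient of a reflexive group.
\end{proof}

The same argument shows how varied the duals of reflexive precompact groups are.

\begin{theorem}\label{Th:Barr}
A topological group $H$ is $g$-barrelled if and only if it is a quotient of $R^\wedge$ for some reflexive precompact group $R$. In this case the kernel can be chosen reflexive.
\end{theorem}

\begin{proof}
If $R$ is reflexive and precompact, then $R^\wedge$ is reflexive and has no infinite compact subsets, by (F2). So $R^\wedge$ and all its quotients are $g$-barrelled.

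Conversely, let $H$ be $g$-barrelled and write $H=L/N$ as in Proposition~\ref{Prop:Cover}. The group $G=G(L,\{0\})$ is reflexive by Theorem~\ref{Th:Crit}, has no infinite compact subsets, and has $H$ as a quotient. Hence $R=G^\wedge=G_p^\wedge$ is precompact and reflexive, and $R^\wedge\cong G$. The kernel of $G\to H$ is the group $G(N,\{0\})$ formed with the restriction of $\psi$ to $\psi^{-1}(N)$. It is reflexive by Lemma~\ref{Le:Prod} and Theorem~\ref{Th:Crit}.
\end{proof}

Theorem~\ref{Th:Barr} applies, for instance, to every complete metrizable group and to every group without non-zero characters.

\section{Closed subgroups of reflexive groups}\label{Sec:Sub}

So far we have used $G(P,S)$ through its quotient $P$. We now use its closed subgroup $S$.

Let $H$ be locally quasi-convex, and let $\E$ be the family of the compact sets $U^\pol\sub H^\wedge$, where $U$ runs over the neighborhoods of zero in $H$. Denote by $\Gamma(H)$ the group of homomorphisms $H^\wedge\to\T$ that are continuous on each member of $\E$, with the topology of uniform convergence on the members of $\E$. This is the bidual of $H$ in the sense of continuous convergence (see \cite{BCMT}). Evaluation identifies $H$ with a topological subgroup of $\Gamma(H)$.

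For $K\sub\Gamma(H)$, let $\hull(K)$ be the set of all $\xi\in\Gamma(H)$ such that
\[
\xi(\chi)\in\T_+\ \text{ whenever }\chi\in H^\wedge\text{ and }\kappa(\chi)\in\T_+\text{ for all }\kappa\in K .
\]
Call a subgroup of $\Gamma(H)$ \textit{saturated} if it contains the hull of each of its compact subsets. Intersections of saturated subgroups are saturated, so there is a smallest saturated subgroup $H^s$ containing $H$.

If $K\sub H$ is compact, the elements of $\hull(K)$ map $K^\pol$ into $\T_+$, so they are characters of $H^\wedge$ by (F1). Hence
\begin{equation}\label{eq:sat}
H^s=H\quad\text{if $H$ is semi-reflexive.}
\end{equation}

\begin{theorem}\label{Th:Sub}
Let $H$ be a topological group.
\begin{itemize}
\item[{\rm (a)}] $H$ embeds as a closed subgroup in a reflexive group iff $H$ is locally quasi-convex and closed in $H^s$.
\item[{\rm (b)}] $H$ embeds as a dually closed and dually embedded subgroup in a reflexive group iff $H$ is locally quasi-convex and semi-reflexive.
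\end{itemize}
\end{theorem}

\begin{proof}
\textit{Necessity.} Subgroups of reflexive groups are locally quasi-convex, so necessity in (b) is Lemma~\ref{Le:Nec}(b). For (a), let $H$ be closed in a reflexive group $G$. Restriction of characters maps $U^\pol\sub G^\wedge$ continuously into $(U\cap H)^\pol\sub H^\wedge$. Hence the formula $j(\xi)(\chi)=\xi(\chi|_H)$ defines a continuous homomorphism $j\colon\Gamma(H)\to\Gamma(G)$. It extends the inclusion of $H$ in $G$ and satisfies $j(\hull(K))\sub\hull(j(K))$.

By \eqref{eq:sat}, $G$ is saturated in $\Gamma(G)$. So $j^{-1}(G)$ is saturated and $j(H^s)\sub G$. Let $\overline H$ be the closure of $H$ in $H^s$. Since $H$ is closed in $G$, the map $j$ sends $\overline H$ into $H$. We thus have a continuous self-map of the Hausdorff space $\overline H$ which has image $H$ and is the identity on the dense subset $H$. Therefore $\overline H=H$.

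\textit{Sufficiency.} Let $H$ be locally quasi-convex and put
\[
P=\prod_{E\in\E}C(E,\T).
\]
The group $C(E,\T)$ is reflexive for every compact space $E$ \cite[Section~14]{Aus}, so $P$ is reflexive by \cite{Ka}. Restriction embeds $\Gamma(H)$ in $P$ as a topological subgroup. For $\chi\in E\in\E$, let $\delta_{E,\chi}$ be the character $x\mapsto x_E(\chi)$ of $P$. Then $\Gamma(H)$ is the common kernel of all characters of the form
\begin{equation}\label{eq:rel}
\delta_{E,\chi}+\delta_{E',\chi'}-\delta_{E'',\chi+\chi'} .
\end{equation}
Indeed, these relations say exactly that the functions $x_E$ are the restrictions of a single homomorphism on $H^\wedge=\bigcup\E$.

We apply Theorem~\ref{Th:Crit} with $S=H^s$. Condition (i) holds by Lemma~\ref{Le:Prod}. To verify (ii), let a homomorphism $\xi\colon P^\wedge\to\T$ be continuous for uniform convergence on a compact set $K\sub S$. As $P$ is reflexive, $\xi$ is the evaluation at some $x\in P$. The characters \eqref{eq:rel} vanish on $K$, so $\xi$ annihilates them. Thus $x\in\Gamma(H)$.

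Put $K_n=\{m\kappa:\kappa\in K,\ 1\le m\le n\}$, a compact subset of $S$. The members of $K_n^\pol\sub P^\wedge$ map $K$ into the image of $[-1/(4n),1/(4n)]$. Hence $\xi(K_n^\pol)\sub\T_+$ for large $n$. Applying this inclusion to the characters $\delta_{E,\chi}$, we get $x\in\hull(K_n)\sub S$.

So $G=G(P,S)$ is reflexive. Its subgroup $S\times\{0\}$ is the kernel of a continuous homomorphism to the compact group $\Omega$, and is therefore dually closed. If $H$ is closed in $S$, then $H\times\{0\}$ is closed in $G$. If $H$ is semi-reflexive, then $H=S$ by \eqref{eq:sat}, and $H\times\{0\}$ is dually closed. Finally, $H\times\{0\}$ is dually embedded in $G$, since $\delta_{E,\chi}$ extends $\chi$ to $P$.
\end{proof}

For precompact groups the two parts of the theorem merge, and the ambient group can be taken pseudocompact.

\begin{coro}\label{Cor:Sub}
For a precompact group $H$, the following are equivalent:
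\begin{itemize}
\item[{\rm (a)}] $H$ embeds as a closed subgroup in a reflexive pseudocompact group;
\item[{\rm (b)}] $H$ embeds as a closed subgroup in a reflexive group;
\item[{\rm (c)}] $H$ is semi-reflexive.
\end{itemize}
\end{coro}

\begin{proof}
Clearly (a) implies (b). Since $H$ is precompact, the members of $\E$ are finite. So $\Gamma(H)$ is the compact group of all homomorphisms $H^\wedge\to\T$, that is, $\Gamma(H)=\varrho H$. In particular $H$ is dense in $H^s$, and (b) gives $H=H^s$ by Theorem~\ref{Th:Sub}(a). By (F1), each character of $H^\wedge$ lies in the hull of a compact subset of $H$. So (b) implies (c).

Assume (c), and take $P=\varrho H$ and $S=H$ in Theorem~\ref{Th:Crit}. Condition (i) follows from (F5). Condition (ii) follows from (c), since $P$ and $H$ have the same characters. The group $G(P,S)$ is thus reflexive. By Lemma~\ref{Le:Basic}, it is $G_\delta$-dense in the compact group $P\times\Omega$ and contains $H\times\{0\}$ as a closed subgroup.
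\end{proof}

\section{Character groups}\label{Sec:Char}

One more class can be determined by our construction. For this we replace the compact factor $\Omega$ by a group without non-zero characters.

For a topological group $D$, let $D^\bullet$ be the Hartman--Mycielski group of step functions $[0,1)\to D$ \cite{HMy}. A base at zero is formed by the sets $O(U,\varepsilon)$, where $U$ is a neighborhood of zero in $D$ and $\varepsilon>0$. Here $O(U,\varepsilon)$ consists of the functions whose values lie in $U$ outside a set of measure less than $\varepsilon$. The constant functions form a copy of $D$. Every element of $D^\bullet$ is a finite sum of functions supported on intervals shorter than $\varepsilon$, and all multiples of such a function lie in $O(U,\varepsilon)$. So $D^\bullet$, and hence every power of $D^\bullet$, has no non-zero characters.

\begin{theorem}\label{Th:Char}
A topological group $H$ is topologically isomorphic to $G^\wedge$ for some topological group $G$ if and only if $H$ is locally quasi-convex.
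\end{theorem}

\begin{proof}
Necessity is part of (F3). Let $H$ be locally quasi-convex, let $\E$ be as in Section~\ref{Sec:Sub}, and let $X$ be the topological sum of the members of $\E$. Put $A=A^+(X)$, and let $f\colon A\to H^\wedge$ be the homomorphism that extends the inclusions $E\to H^\wedge$. Define
\[
P=H_p^\wedge\times A^\bullet,\qquad S=\{(f(a),a):a\in A\},
\]
and form $G=G(P,S)$ with $W=\T^\bullet$. Let $r\colon G\to H_p^\wedge$ be the projection, which is onto.

The groups $A^\bullet$ and $\Omega$ have no non-zero characters. By Lemma~\ref{Le:Basic}(b) and (F4), the characters of $G$ are exactly the maps $g\mapsto r(g)(h)$ with $h\in H$. This identifies $G^\wedge$ with $H$ as an abstract group. The compact-open topology becomes the topology of uniform convergence on the sets $r(L)$, where $L\sub G$ is compact.

By Lemma~\ref{Le:Basic}(c), each such $r(L)$ lies in finitely many translates of $f(K)$, for some compact $K\sub A$. By Lemma~\ref{Le:Free}(a), $f(K)$ lies in a finite sum of members of $\E$. So $r(L)$ is equicontinuous. Conversely, each $E\in\E$ is the image under $r$ of the compact set $\{(f(x),x,0):x\in E\}\sub G$. The topology of $G^\wedge$ is therefore that of uniform convergence on the equicontinuous subsets of $H^\wedge$, which is the topology of $H$.
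\end{proof}

\begin{remark}\label{Rem:Char}
The group $G$ cannot always be chosen locally quasi-convex. Let $H$ be a countable dense subgroup of $\Z(2)^\omega$, and suppose that $H\cong G^\wedge$ with $G$ locally quasi-convex. Then $G$ has exponent $2$, so it has a base of open subgroups at zero. These have finite index, since $G^\wedge$ is countable. Hence $G$ is precompact with countable dual, and so metrizable. But the dual of a precompact metrizable group is discrete \cite{Aus,Cha}, whereas $H$ is not.
\end{remark}

\section{Open problems}\label{Sec:Prob}

The reflexive groups constructed above are proper dense subgroups of products, so none of them is complete.

\begin{problem}
Is every group $H$ with continuous $\alpha_H$ a quotient of a complete reflexive group?
\end{problem}

By Theorems~\ref{Th:Lqc} and~\ref{Th:Barr}, the kernel in Theorem~\ref{Th:Main} can be chosen reflexive if $H$ is locally quasi-convex or $g$-barrelled.

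\begin{problem}
Can the kernel be chosen reflexive for every $H$ with continuous $\alpha_H$?
\end{problem}

Remark~\ref{Rem:Char} shows that restrictions on $G$ change the answer in Theorem~\ref{Th:Char}.

\begin{problem}
Describe the character groups of locally quasi-convex groups, and those of precompact groups.
\end{problem}

\begin{thebibliography}{99}

\bibitem{ACDT} S.~Ardanza-Trevijano, M.\,J.~Chasco, X.~Dom\'{\i}nguez and M.~Tkachenko, Precompact noncompact reflexive Abelian groups, \textit{Forum Math.} \textbf{24} (2012), 289--302; arXiv:1001.4895.

\bibitem{Aus} L.~Au{\ss}enhofer, Contributions to the duality theory of Abelian topological groups and to the theory of nuclear groups, \textit{Dissertationes Math.} \textbf{384} (1999).

\bibitem{Ban} W.~Banaszczyk, \textit{Additive Subgroups of Topological Vector Spaces}, Lecture Notes in Math. \textbf{1466}, Springer, 1991.

\bibitem{BDM} T.~Borsich, X.~Dom\'{\i}nguez and E.~Mart\'{\i}n-Peinador, On $g$-barrelled groups and their permanence properties, \textit{J. Math. Anal. Appl.} \textbf{473} (2019), 1203--1214.

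\bibitem{Bou} N.~Bourbaki, \textit{General Topology, Chapters 5--10}, Springer, 1989.

\bibitem{BHM} R.~Brown, P.\,J.~Higgins and S.\,A.~Morris, Countable products and sums of lines and circles: their closed subgroups, quotients and duality properties, \textit{Math. Proc. Cambridge Philos. Soc.} \textbf{78} (1975), 19--32.

\bibitem{BCMT} M.~Bruguera, M.\,J.~Chasco, E.~Mart\'{\i}n-Peinador and V.~Tarieladze, Completeness properties of locally quasi-convex groups, \textit{Topology Appl.} \textbf{111} (2001), 81--93.

\bibitem{BT} M.~Bruguera and M.~Tkachenko, Pontryagin duality in the class of precompact Abelian groups and the Baire property, arXiv:1101.4504.

\bibitem{Cha} M.\,J.~Chasco, Pontryagin duality for metrizable groups, \textit{Arch. Math.} \textbf{70} (1998), 22--28.

\bibitem{CMT} M.\,J.~Chasco, E.~Mart\'{\i}n-Peinador and V.~Tarieladze, On Mackey topology for groups, \textit{Studia Math.} \textbf{132} (1999), 257--284.

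\bibitem{CR1} W.\,W.~Comfort and K.\,A.~Ross, Topologies induced by groups of characters, \textit{Fund. Math.} \textbf{55} (1964), 283--291.

\bibitem{CR2} W.\,W.~Comfort and K.\,A.~Ross, Pseudocompactness and uniform continuity in topological groups, \textit{Pacific J. Math.} \textbf{16} (1966), 483--496.

\bibitem{DT} D.~Dikranjan and M.~Tkachenko, Sequential completeness of quotient groups, \textit{Bull. Austral. Math. Soc.} \textbf{61} (2000), 129--151.

\bibitem{FHST} M.~Ferrer, S.~Hern\'andez, I.~Sep\'ulveda and F.\,J.~Trigos-Arrieta, The Baire property and precompact duality, arXiv:2405.02624.

\bibitem{GH} J.~Galindo and S.~Hern\'andez, Pontryagin--van Kampen reflexivity for free Abelian topological groups, \textit{Forum Math.} \textbf{11} (1999), 399--415.

\bibitem{GM} J.~Galindo and S.~Macario, Pseudocompact group topologies with no infinite compact subsets, \textit{J. Pure Appl. Algebra} \textbf{215} (2011), 655--663.

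\bibitem{GTBH} J.~Galindo, M.~Tkachenko, M.~Bruguera and C.~Hern\'andez, Reflexivity in precompact groups and extensions, \textit{Topology Appl.} \textbf{163} (2014), 112--127; arXiv:1204.0918.

\bibitem{HMy} S.~Hartman and J.~Mycielski, On the imbedding of topological groups into connected topological groups, \textit{Colloq. Math.} \textbf{5} (1958), 167--169.

\bibitem{HM} S.~Hern\'andez and S.~Macario, Dual properties in totally bounded Abelian groups, \textit{Arch. Math.} \textbf{80} (2003), 271--283.

\bibitem{Ka} S.~Kaplan, Extensions of the Pontrjagin duality I: Infinite products, \textit{Duke Math. J.} \textbf{15} (1948), 649--658.

\bibitem{Le} H.~Leptin, Zur Dualit\"atstheorie projektiver Limites abelscher Gruppen, \textit{Abh. Math. Sem. Univ. Hamburg} \textbf{19} (1955), 264--268.

\bibitem{No} N.~Noble, $k$-groups and duality, \textit{Trans. Amer. Math. Soc.} \textbf{151} (1970), 551--561.

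\bibitem{Pe} V.~Pestov, Free Abelian topological groups and the Pontryagin--van Kampen duality, \textit{Bull. Austral. Math. Soc.} \textbf{52} (1995), 297--311.

\bibitem{Sm} M.\,F.~Smith, The Pontrjagin duality theorem in linear spaces, \textit{Ann. of Math.} \textbf{56} (1952), 248--253.

\end{thebibliography}

\end{document}
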